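\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\mathrm{supp}}

\title[Moment functionals in the compact case via Rayleigh quotients]{Moment functionals in the compact case\\ via Rayleigh quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moment problem, compact support, growth condition, Rayleigh quotient}

\begin{document}

\begin{abstract}
Infusino, Kuhlmann, Kuna and Michalski characterized by a growth condition the linear functionals on a unital commutative real algebra that are integrals over a compact set of characters, and they determined the support of the measure. We give a short elementary proof of their full theorem. The characters are found by maximizing over a compact set of positive functionals, where multiplicativity appears as the vanishing of a first derivative. No solution of another moment problem, no Positivstellensatz, no operator or Banach algebra theory and no convexity theorem is used.
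\end{abstract}

\maketitle

\section{Introduction}

This note concerns the moment problem on an arbitrary unital commutative $\RR$--algebra~$A$. A \emph{character} of $A$ is a unital $\RR$--algebra homomorphism $\alpha\colon A\to\RR$. The set $X(A)$ of all characters carries the topology of pointwise convergence, so every $a\in A$ defines a continuous function $\hat a(\alpha):=\alpha(a)$ on it.

\begin{ques}\label{ques}
For which linear functionals $L\colon A\to\RR$ with $L(1)=1$ can one find a compactly supported Radon measure $\nu$ on $X(A)$ satisfying
\begin{equation}\label{eq:rep}
L(a)=\int_{X(A)}\hat a\dd\nu\qquad\text{for all }a\in A\,?
\end{equation}
\end{ques}

\noindent
By a \emph{Radon measure} we mean a locally finite non-negative Borel measure which is inner regular with respect to compact sets. It \emph{represents} $L$ if \eqref{eq:rep} holds. Inner regularity ensures that there is a largest open $\nu$--null set, and the \emph{support} $\supp(\nu)$ is its complement.

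A functional of the form \eqref{eq:rep} is non-negative on squares. For such functionals, Question~\ref{ques} was answered by Infusino, Kuhlmann, Kuna and Michalski.

\begin{thm}[{\cite[Theorem~1.2]{IKKM}}]\label{thm:main}
Suppose that $L\colon A\to\RR$ is linear, $L(1)=1$ and $L(a^2)\geq0$ for all $a\in A$. Then $L$ is represented by a compactly supported Radon measure if and only if
\begin{equation}\label{eq:growth}
C_a:=\sup_{n\in\NN}\sqrt[2n]{L(a^{2n})}<\infty\qquad\text{for all }a\in A.
\end{equation}
When \eqref{eq:growth} holds, $L$ has exactly one representing Radon measure, and its support is
\begin{equation}\label{eq:K}
K_L:=\{\alpha\in X(A):|\alpha(a)|\leq C_a\text{ for all }a\in A\}.
\end{equation}
\end{thm}

\noindent
The difficulty lies in producing enough characters, and the earlier proofs obtain them from another representation theorem. In \cite{IKKM} this is the general Nussbaum theorem of \cite{IKKM-proj}: the problem is solved on each finitely generated subalgebra, and the solutions are glued by verifying Prokhorov's condition. The support is then identified by showing that $a\mapsto C_a$ is a submultiplicative seminorm and studying its Gelfand spectrum. Atanasiu (see \cite[Theorem~2.3]{At24} and also \cite[Theorem~5.2]{At26}) deduces the existence of a unique measure on $K_L$ from his earlier integral representations, which are related to the Berg--Maserick theorem \cite{BM}. These deductions are brief, but the work is done by the quoted results, one of which is shown in \cite[Section~4]{At24} to be equivalent to the deduced theorem. One can also let $A$ act by bounded operators on a Hilbert space and invoke the commutative Gelfand--Naimark theorem.

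Here we replace all these tools by one differentiation. The derivative at $t=0$ of the Rayleigh quotient
$$
t\mapsto\frac{\ell(a(1+tc)^2)}{\ell((1+tc)^2)}
$$
of a linear functional $\ell$ with $\ell(1)=1$ equals $2(\ell(ac)-\ell(a)\ell(c))$. So maximizing $\ell(a)$ over a suitable set of functionals forces $\ell(ac)=\ell(a)\ell(c)$ for all~$c$, and maximizing repeatedly gives a character. This is modelled on the classical variational construction of a common eigenvector of commuting symmetric matrices.

The closest earlier method known to us is that of extreme points, or pure states (see \cite[Chapter~4, \S2]{BCR} and \cite[Sections~2 and~4]{BSS}). There one splits a functional using weights such as $b^2$ and $1-b^2$, proves that both parts retain the required positivity, concludes that extreme points are multiplicative, and applies the Krein--Milman theorem. We borrow from the usual proof of that theorem the passage to successive sets of maximizers. However, our only weights are squares, for which positivity is automatic, and neither extreme points nor separation of convex sets occur. Nor do we need to prove that $a\mapsto C_a$ is a seminorm.

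Section~\ref{sec:prelim} fixes the notation and lists the textbook facts that we use. Section~\ref{sec:main} contains the entire proof.

\section{Preliminaries}\label{sec:prelim}

A \emph{state} is a linear functional $\ell\colon A\to\RR$ with $\ell(1)=1$ and $\ell(a^2)\geq0$ for all $a\in A$. Every character is a state. Both the set of states and $X(A)$ are closed in the product space $\RR^A$, whose topology we use throughout. Since $(a,b)\mapsto\ell(ab)$ is a positive semidefinite symmetric bilinear form, a state obeys the Cauchy--Bunyakovsky--Schwarz inequality
\begin{equation}\label{eq:CBS}\tag{CBS}
\ell(ab)^2\leq\ell(a^2)\ell(b^2)\qquad\text{for all }a,b\in A.
\end{equation}
Taking $b=1$ and iterating, we get
\begin{equation}\label{eq:power}
|\ell(a)|^n\leq\ell(a^n)\qquad\text{for all }a\in A\text{ and }n=2,4,8,\ldots
\end{equation}
If $\ell$ is a state and $\ell(b^2)>0$, then
$$
\ell_b(a):=\frac{\ell(ab^2)}{\ell(b^2)}\qquad\text{for all }a\in A
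$$
defines another state. We call a set $T$ of states \emph{stable} if $\ell_b\in T$ for all $\ell\in T$ and all $b\in A$ with $\ell(b^2)>0$.\par\medskip

\noindent
Besides Tychonoff's theorem and Urysohn's lemma, we use two standard facts about a non-empty compact set $K\subseteq X(A)$ and the space $C(K)$ of continuous real functions on it (see, e.g., \cite[Chapters~4 and~7]{Fo}).
\begin{itemize}
\item \emph{Stone--Weierstrass.} The functions $\hat a|_K$ with $a\in A$ form a unital subalgebra of $C(K)$ that separates points, and hence they are uniformly dense.
\item \emph{Riesz.} Every positive linear functional on $C(K)$ is the integral with respect to a unique Radon measure on $K$.
\end{itemize}
Extension by zero identifies the Radon measures on $K$ with those on $X(A)$ whose support lies in $K$.

\section{Proof of the main result}\label{sec:main}

We begin by deriving Theorem~\ref{thm:main} from three lemmas, which are proved independently of each other in the subsections below. From now on $L$ is a state.

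\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\nu$ represents $L$, then $\nu$ has total mass $L(1)=1$, and so
\begin{equation}\label{eq:easy}
C_a=\sup_{n\in\NN}\Big(\int\hat a^{2n}\dd\nu\Big)^{1/(2n)}\leq\sup_{\alpha\in\supp(\nu)}|\alpha(a)|\qquad\text{for all }a\in A.
\end{equation}
Thus compactness of $\supp(\nu)$ implies \eqref{eq:growth}.

Now assume \eqref{eq:growth} and put
$$
S_L:=\{\ell\text{ state}:|\ell(a)|\leq C_a\text{ for all }a\in A\}.
$$
By Lemma~\ref{lem:growth}, $S_L$ is compact, is stable and contains $L$. In particular, $K_L=S_L\cap X(A)$ is compact. By Lemma~\ref{lem:max}, for every $a\in A$ the maximum of $\ell(a)$ over $\ell\in S_L$ is attained in $K_L$. Applying this to $\pm a$, we see that $K_L\neq\emptyset$ and
$$
|L(a)|\leq\max_{\alpha\in K_L}|\alpha(a)|\qquad\text{for all }a\in A.
$$
Therefore $\hat a|_{K_L}\mapsto L(a)$ is well defined and, by density, extends to a linear functional $\Lambda$ on $C(K_L)$ with $\|\Lambda\|=\Lambda(1)=1$. It is positive, because $0\leq f\leq1$ implies $\Lambda(f)=1-\Lambda(1-f)\geq0$. The Riesz theorem provides a Radon measure on $K_L$ which represents $L$.

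By Lemma~\ref{lem:supp}, every representing Radon measure $\nu$ for $L$ has support $K_L$. By density, integration against $\nu$ then agrees with $\Lambda$ on $C(K_L)$, so $\nu$ is unique by the Riesz theorem.
\end{proof}

\subsection{The growth condition}

The first lemma rests on a well-known way of removing a constant by iterating \eqref{eq:CBS} (cf.\ \cite{Sz}, \cite[Chapter~4, Proposition~1.12]{BCR} and the proof of \cite[Lemma~3.4]{IKKM}).

\begin{lem}\label{lem:growth}
If \eqref{eq:growth} holds, then $S_L$ is compact, is stable and contains $L$.
\end{lem}

\begin{proof}
The set $S_L$ is closed in the compact space $\prod_{a\in A}[-C_a,C_a]$. It contains $L$, since $|L(a)|\leq\sqrt{L(a^2)}\leq C_a$ for all $a\in A$.

Let $\ell\in S_L$ and $a,b\in A$ with $\ell(b^2)>0$. The definition \eqref{eq:growth} gives $C_{a^k}\leq C_a^k$, and hence $\ell(a^k)\leq C_a^k$, for all $k\in\NN$. We apply \eqref{eq:power} to $\ell_b$ and \eqref{eq:CBS} to $\ell$ and obtain, for $n=2,4,8,\ldots$,
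$$
|\ell_b(a)|^n\leq\frac{\ell(a^nb^2)}{\ell(b^2)}
\leq\frac{\sqrt{\ell(b^4)}}{\ell(b^2)}\sqrt{\ell(a^{2n})}
\leq\frac{\sqrt{\ell(b^4)}}{\ell(b^2)}\,C_a^n .
$$
Taking $n$--th roots and letting $n\to\infty$ yields $|\ell_b(a)|\leq C_a$. Hence $\ell_b\in S_L$.
\end{proof}

\subsection{The maximum principle}

Extremal values of the quotients $L(ab^2)/L(b^2)$ were related to those of $\hat a$ in \cite{La} and \cite[Section~3]{At24}, in both cases by means of a representing measure. We go in the opposite direction and use the quotients to find characters before any measure is available.

\begin{lem}\label{lem:max}
Let $T$ be a non-empty compact stable set of states and let $a\in A$. Then the maximum of $\ell(a)$ over $\ell\in T$ is attained at a character in $T$.
\end{lem}

\begin{proof}
Let $T[a]\subseteq T$ be the non-empty compact set on which the maximum is attained. Take $\ell\in T[a]$ and $c\in A$. For real $t$ near $0$ we have $\ell((1+tc)^2)>0$, so $\ell_{1+tc}\in T$. Thus the function
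$$
t\mapsto\ell_{1+tc}(a)=\frac{\ell(a)+2t\,\ell(ac)+t^2\ell(ac^2)}{1+2t\,\ell(c)+t^2\ell(c^2)}
$$
has a local maximum at $t=0$, and its derivative there, $2(\ell(ac)-\ell(a)\ell(c))$, vanishes. This shows that $T[a]$ lies in the closed set
$$
Z(a):=\{\ell\text{ state}:\ell(ac)=\ell(a)\ell(c)\text{ for all }c\in A\}.
$$
Choosing $c=b^2$, we get $\ell_b(a)=\ell(a)$ whenever $\ell\in T[a]$ and $\ell(b^2)>0$. Since also $\ell_b\in T$, the set $T[a]$ is again stable.

We may therefore repeat the construction with $T[a]$ in place of $T$ and any element of $A$ in place of $a$. For all $a_1,\ldots,a_k\in A$ this gives
$$
\emptyset\neq T[a][a_1]\cdots[a_k]\subseteq T[a]\cap Z(a_1)\cap\cdots\cap Z(a_k).
$$
As $T[a]$ is compact, it meets $\bigcap_{a'\in A}Z(a')=X(A)$.
\end{proof}

\subsection{Identification of the support}

The first half of the next proof is the familiar convergence of $L^p$--norms to the $L^\infty$--norm (cf.\ \cite[Remark~3.2-(iii)]{IKKM}).

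\begin{lem}\label{lem:supp}
If \eqref{eq:growth} holds and the Radon measure $\nu$ represents $L$, then $\supp(\nu)=K_L$.
\end{lem}

\begin{proof}
Let $\beta\in X(A)\setminus K_L$, say $|\beta(a)|>r>C_a$. The open neighbourhood $U:=\{\alpha\in X(A):|\alpha(a)|>r\}$ of $\beta$ satisfies
$$
\nu(U)\leq r^{-2n}\int\hat a^{2n}\dd\nu\leq(C_a/r)^{2n}\qquad\text{for all }n\in\NN.
$$
So $\nu(U)=0$ and $\beta\notin\supp(\nu)$. This proves $\supp(\nu)\subseteq K_L$.

Suppose that there is some $\beta\in K_L\setminus\supp(\nu)$. The set $K_L$ is compact, being closed in $\prod_{a\in A}[-C_a,C_a]$. By Urysohn's lemma, some $f\in C(K_L)$ equals $1$ at $\beta$ and $0$ on $\supp(\nu)$. Choose $a\in A$ with $|\hat a-f|\leq\frac13$ on $K_L$. Then $\beta(a)\geq\frac23$, whereas $C_a\leq\frac13$ by \eqref{eq:easy}. This contradicts $\beta\in K_L$.
\end{proof}

\noindent
The proof of Theorem~\ref{thm:main} is now complete. We close with a by-product.

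\begin{rem}
The construction of the measure used only that $S_L$ is a compact stable set containing $L$. Hence each member of any compact stable set $T$ of states is represented by a Radon measure on $T\cap X(A)$. For example, let $Q\subseteq A$ be an Archimedean quadratic module and let $T$ consist of the states that are non-negative on $Q$. Then $T$ is stable because $b^2Q\subseteq Q$ for all $b\in A$, and compact because for each $a\in A$ there is $N\in\NN$ with $N\pm a\in Q$. So Lemma~\ref{lem:max} also solves the moment problem for Archimedean quadratic modules, a result commonly derived from Jacobi's Positivstellensatz \cite{Ja}.
\end{rem}

\end{document}
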